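\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ki}{K_\infty}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{A short proof of optimal strong approximation for quadrics over $\mathbb{F}_q[t]$}
\author{Claude}
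\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime power and $F$ a non-degenerate quadratic form over $\FF_q[t]$ in $d\geq4$ variables. Sardari and Zargar proved that, under local hypotheses, the equation $F(\vec x)=f$ has a solution $\vec x\equiv\bl\bmod g$ in a prescribed anisotropic cone as soon as $\deg f\geq(4+\varepsilon)\deg g+O(1)$ when $d\geq5$, and $\deg f\geq(6+\varepsilon)\deg g+O(1)$ when $d=4$. We give a short proof of this theorem. The cone is replaced by a congruence at infinity, and the circle method is carried out on the projective line, where the delta function is an unweighted sum of Ramanujan sums. A dimension count then takes the place of the stationary phase analysis. The same proof gives simultaneous approximation modulo $g$ and at infinity, and removes the $\varepsilon$ when $d\geq7$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
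\tableofcontents

\section{Introduction}

Fix an odd prime power $q$. Put $\cO=\FF_q[t]$ and $\Ki=\FF_q(\!(1/t)\!)$, with the norm $|x|=q^{\deg x}$. The norm and the degree of a vector are the maxima over its coordinates. Let $F(\vec x)=\vec x^{\intercal}A\vec x$ be a quadratic form in $d\geq4$ variables, where $A$ is a symmetric matrix over $\cO$ with $\Delta=\det A\neq0$, and let $X_f$ be the quadric $F(\vec x)=f$. Given nonzero $f,g\in\cO$ and $\bl\in\cO^d$, we look for $\vec x\in\cO^d$ with
\begin{equation}\label{system}
\begin{cases}F(\vec x)=f,\\ \vec x\equiv\bl\bmod g.\end{cases}
\end{equation}
The \emph{local conditions} for \eqref{system} are that $X_f(\Ki)\neq\emptyset$ and that, for each irreducible $\varpi\in\cO$, the completion $\cO_\varpi$ carries a point $\vec x_\varpi\in X_f(\cO_\varpi)$ with $\vec x_\varpi\equiv\bl\bmod\varpi^{\ord_\varpi g}$. We also fix an integer $B\geq0$ and assume that
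\begin{equation}\label{bounded}
\ord_\varpi f\leq B\quad\text{for every irreducible }\varpi\mid\Delta.
\end{equation}
The hypothesis $\gcd(\Delta^\infty,fg)=O(1)$ of Sardari and Zargar \cite{SZ} is the same bound for $fg$, so it implies \eqref{bounded}. Set
\[
\kappa_d=\begin{cases}4&\text{if }d\geq5,\\ 6&\text{if }d=4.\end{cases}
\]
The following is \cite[Theorem 1.1]{SZ}.

\begin{theorem}[Strong approximation]\label{strong}
For every $\varepsilon>0$ there is a constant $C=C(q,F,\varepsilon,B)$ with the following property. If \eqref{bounded} and the local conditions hold, and $\deg f\geq(\kappa_d+\varepsilon)\deg g+C$, then \eqref{system} has a solution in $\cO^d$.
\end{theorem}

From the case $d=4$, Sardari and Zargar deduce the bound $(2+\varepsilon)\log_q|G|+O_\varepsilon(1)$ for the diameter of a Morgenstern Ramanujan graph $G$, without using Drinfeld's theorem \cite[Corollary 1.3]{SZ}. Our purpose is to give a short proof of Theorem~\ref{strong} and of the more precise main theorem of \cite{SZ}. The only non-elementary input is Weil's bound for Kloosterman sums over a finite field.

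\subsection{Method of proof}
The main theorem of \cite{SZ} places the solution in a set of the following kind.

\begin{definition}[Anisotropic cone]\label{cone}
A set $\Omega\subset\Ki^d$ is an \emph{anisotropic cone} for $F$ if, for some positive integers $\omega,\omega'$, every $\vec x\in\Omega$ satisfies:
\begin{enumerate}
\item $\Ki\vec x\subset\Omega$;
\item $\vec x+\vec y\in\Omega$ whenever $|\vec y|\leq q^{-\omega}|\vec x|$;
\item $|\vec x|^2\leq q^{\omega'}|F(\vec x)|$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{SZ}}]\label{mainthm}
For every $\varepsilon>0$ and every anisotropic cone $\Omega$ there is a constant $C=C(q,F,\varepsilon,B,\Omega)$ with the following property. If \eqref{bounded} and the local conditions hold, $\Omega$ meets $X_f(\Ki)$, and $\deg f\geq(\kappa_d+\varepsilon)\deg g+C$, then \eqref{system} has a solution in $\Omega\cap\cO^d$.
\end{theorem}

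The coefficient $4$ cannot be lowered \cite[Proposition 1.7]{SZ}. We obtain both theorems from a statement in which precision at infinity costs the same as precision modulo $g$.

\begin{theorem}\label{hybrid}
For every $\varepsilon>0$ there is a constant $C=C(q,F,\varepsilon,B)$ with the following property. Assume \eqref{bounded} and the local conditions. Let $\vec x_\infty\in X_f(\Ki)$, and let $N\geq0$ be an integer with
\[
\deg f\geq(\kappa_d+\varepsilon)(\deg g+N)+C.
\]
Then \eqref{system} has a solution $\vec x\in\cO^d$ with $|\vec x-\vec x_\infty|\leq q^{-N}|\vec x_\infty|$.
\end{theorem}

For $d\geq7$ all three theorems hold with $\varepsilon=0$; see Remark~\ref{noeps}.

We homogenize the problem, so that $\infty$ becomes an ordinary prime and closeness to $\vec x_\infty$ becomes part of the congruence. After the substitution $\vec x=\vec x_0+g\vec y$, the unknown $\vec y$ has degree $k\approx\frac12\deg f-\deg g$. The number of solutions is then a finite sum of complete exponential sums, indexed by a modulus $r$ of degree at most $k+O(1)$ and by a frequency. Write $\|r\|=q^{\deg r}$. Two estimates suffice.
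\begin{enumerate}[(a)]
\item The exponential sums have size about $\|r\|^{(1-d)/2}$ on average over $r$.
\item Each modulus has $O(\|g\|\,\|r\|\,q^{-k})$ nontrivial frequencies. This is a dimension count.
\end{enumerate}
The relative error is therefore about $\|g\|q^{-k}\sum_{\deg r\leq k}\|r\|^{(3-d)/2}$. Up to a factor $q^{\varepsilon k}$, this is $\|g\|q^{-k}$ for $d\geq5$ and $\|g\|q^{-k/2}$ for $d=4$, which accounts for $\kappa_d$.

\subsection{Comparison with other results}
Sardari \cite{Sar} proved the analogue of Theorem~\ref{mainthm} over $\mathbb Z$ with Heath-Brown's form of the circle method \cite{HB}. The proof in \cite{SZ} adapts this through the Farey dissection of Browning and Vishe \cite{BV}. We keep two ideas from \cite{Sar,SZ}. One is to divide the equation by $g^2$ before applying the circle method. The other is that the congruence leaves only about $\|g\|$ frequencies (compare \cite[Lemma 3.2]{SZ}). Seeking cancellation in the sum over numerators is Kloosterman's refinement, and using a cruder bound for square-full moduli is a standard device, found for example in \cite{HB}.

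Much of \cite{SZ} concerns the oscillatory integrals at infinity. Their treatment requires a Morse lemma and a stationary phase theorem over $\Ki$, dual cones, and the evaluation of Kloosterman and Sali\'e integrals. None of these is needed here, because the crude Gauss sum bound is enough at any single prime, and $\infty$ is a single prime. We also do without the singular integral, Hensel's lemma, and Kloosterman sums to prime power moduli. No coprimality between $g$ and $f$, $\Delta$ or $\bl$ is used at any stage.

Indexing the arcs of the circle method by effective divisors on a projective curve is due to Hase-Liu \cite[Section 4]{HL}, and was developed by Sawin \cite[Section 3]{Saw}. Our Lemma~\ref{delta} amounts to \cite[Lemmas 3.2 and 3.3]{Saw} in genus zero and odd degree, where the ranges of existence and uniqueness coincide. It is also a form of Sylvester's apolarity theorem for binary forms of odd degree. In \cite{HL,Saw} divisors of large degree are treated as minor arcs, whereas we carry out a Kloosterman refinement over all of them. For zeros of quadratic forms with constant coefficients, Mettasch \cite{Met} has likewise expressed the integrals at infinity through Gauss sums.

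\subsection{Outline of the paper}
Section~\ref{circle} states the homogeneous problem and gives an exact formula for the counting function. Section~\ref{sums} bounds the exponential sums and Section~\ref{freq} counts the frequencies. Section~\ref{mainterm} averages over the moduli and bounds the singular series from below. The theorems are deduced in Section~\ref{final}.

\subsection{Summary of notations}
\begin{itemize}
\item $P_j$ is the space of binary forms of degree $j$ in $\FF_q[t,s]$, with $P_j=0$ for $j<0$.
\item $\|r\|=q^{\deg r}$ for a nonzero binary form $r$.
\item The valuation $\ord_\varpi$ of a vector is the minimum over its coordinates.
\item Characters are continuous, additive and unitary unless stated otherwise.
\item Implied constants depend only on $q$, the matrix $A$, and the parameters $\sigma,\delta$ of Section~\ref{mainterm}.
\end{itemize}

\section{The circle method on the projective line}\label{circle}

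\subsection{Binary forms}
Call a nonzero binary form \emph{monic} if the highest power of $t$ occurring in it has coefficient $1$. Sums over $r$ will run over monic binary forms. A \emph{prime} is a monic irreducible binary form. The primes are the homogenized monic irreducible polynomials, which we call finite, together with $s$, which we also denote by $\infty$. Put $\cO_\infty=\FF_q[\![1/t]\!]$ and
\[
\hO=\prod_{\varpi}\cO_\varpi,
\]
the product being over all primes. Define a ring homomorphism $\FF_q[t,s]\to\hO$ by sending $u$ to $u(t,1)$ at each finite prime and to $u(1,1/t)$ at $\infty$. It is injective on each $P_j$, and we regard $P_j$ as a subspace of $\hO$.

Each prime maps to a uniformizer in its own component and to a unit in all the others. Hence a nonzero binary form $r$ is not a zero divisor in $\hO$, the ring $\hO/r$ has $\|r\|$ elements, and
\begin{equation}\label{divide}
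P_j\cap r\hO=rP_{j-\deg r}.
\end{equation}
Counting dimensions, we find for $j\geq-1$ that
\begin{equation}\label{image}
\text{the image of $P_j$ in $\hO/r$ has dimension $\min(j+1,\deg r)$.}
\end{equation}
In particular, $P_j\to\hO/r$ is onto when $j+1\geq\deg r$.

\subsection{The homogeneous problem}
From here until the proof of Theorem~\ref{hybrid}, the symbols $A,F,\Delta,f,g$ refer to the data of the following theorem.

\begin{theorem}\label{homog}
Let $d\geq4$, let $a\geq1$ be odd, and let $A$ be a symmetric $d\times d$ matrix with entries in $P_a$ and $\Delta=\det A\neq0$. Put $F(\vec x)=\vec x^\intercal A\vec x$. For every $\varepsilon>0$ there is a constant $C=C(q,A,\varepsilon)\geq0$ with the following property. Let $f\in P_{2n+a}$ and $g$ be nonzero binary forms, and let $\bxi\in\hO^d$ satisfy $F(\bxi)=f$ and
\begin{equation}\label{deep}
\ord_\varpi g>\ord_\varpi(A\bxi)\quad\text{for every prime }\varpi\mid\Delta.
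\end{equation}
If $2n\geq(\kappa_d+\varepsilon)\deg g+C$, then some $\vec x\in P_n^d$ satisfies $F(\vec x)=f$ and $\vec x\equiv\bxi\bmod g$.
\end{theorem}

We put
\[
k=n-\deg g,\qquad m=k+\frac{a+1}2 .
\]
Since $\kappa_d\geq4$, the hypothesis on $n$ gives $k\geq\deg g$.

\subsection{The delta function}
The \emph{conductor} of a character $\chi$ of $\hO$ is the monic $r$ of least degree such that $\chi$ is trivial on $r\hO$. Define the Ramanujan sum
\[
c_r(u)=\sum_{\chi\text{ of conductor }r}\chi(u)\qquad(u\in\hO).
\]
It depends only on $u\bmod r$. It equals the product of the $c_{\varpi^j}(u)$ over the prime powers $\varpi^j$ exactly dividing $r$.

\begin{lemma}\label{delta}
For $u\in P_{2m-1}$ we have
\[
q^{-2m}\sum_{\deg r\leq m}c_r(u)=\begin{cases}1&\text{if }u=0,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
By orthogonality, it suffices to show that each character $\chi$ of $P_{2m-1}$ extends in exactly one way to a character of $\hO$ whose conductor has degree at most $m$.

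The homomorphism $r\mapsto\chi(r\,\cdot)$ maps $P_m$, of order $q^{m+1}$, to the dual group of $P_{m-1}$, of order $q^m$. Take a nonzero $r$ in its kernel. Then $\chi$ factors through $P_{2m-1}/rP_{m-1}$, which is $\hO/r$ by \eqref{divide} and \eqref{image}. This gives an extension.

Two extensions with conductors $r,r'$ of degree at most $m$ both factor through $\hO/rr'$. They are equal because $P_{2m-1}$ maps onto this ring.
\end{proof}

\subsection{The counting function}
Let $e$ be the monic binary form with $\ord_\varpi e=\min(\ord_\varpi g,\ord_\varpi(A\bxi))$ for all $\varpi$. Put $h=g/e$ and $\vec v=2A\bxi/e\in\hO^d$. By the choice of $e$ and by \eqref{deep},
\begin{equation}\label{hv}
\ord_\varpi\vec v=0\ \text{ for all }\varpi\mid h,\qquad\text{and}\qquad\varpi\mid h\ \text{ for all }\varpi\mid\Delta.
\end{equation}
Define
\[
L=\{\vec y\in\hO^d:\vec v\cdot\vec y\in h\hO\},\qquad L_j=L\cap P_j^d,\qquad G(\vec y)=F(\vec y)+\frac{\vec v\cdot\vec y}{h}.
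\]
Then $L=\prod_\varpi L_\varpi$ with $L_\varpi$ free of rank $d$ over $\cO_\varpi$, so $L/rL$ has $\|r\|^d$ elements. For $\vec y\in L$ we have $G(\vec y)\in\hO$ and
\begin{equation}\label{expand}
F(\bxi+g\vec y)-f=g^2G(\vec y).
\end{equation}
Moreover $G(\vec y)\bmod r$ depends only on $\vec y\bmod rL$, since for $\vec z\in L$
\[
G(\vec y+r\vec z)-G(\vec y)=r\Big(2\vec y^\intercal A\vec z+rF(\vec z)+\frac{\vec v\cdot\vec z}h\Big)\in r\hO.
\]

Let $Y=\{\vec y\in L:\bxi+g\vec y\in P_n^d\}$. As $n\geq2\deg g$, by \eqref{image} there is $\vec x_0\in P_n^d$ with $\vec x_0\equiv\bxi\bmod g^2$. The vector $\vec y_0=(\vec x_0-\bxi)/g$ lies in $g\hO^d\subset L$, and \eqref{divide} gives $Y=\vec y_0+L_k$. By \eqref{expand}, Theorem~\ref{homog} will follow if
\[
\cN=\#\{\vec y\in Y:G(\vec y)=0\}
\]
is nonzero.

For a character $\eta$ of $L/rL$, define the exponential sum
\[
S_r(\eta)=\|r\|^{-d}\sum_{\vec y\in L/rL}c_r(G(\vec y))\,\overline{\eta(\vec y)},
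\]
so that $c_r(G(\vec y))=\sum_\eta S_r(\eta)\eta(\vec y)$. Let $\Xi_r$ be the group of those $\eta$ that are trivial on $L_k$. We call them the \emph{frequencies}. The mean of $\eta$ over $Y$ is $\eta(\vec y_0)$ if $\eta\in\Xi_r$, and is $0$ otherwise. For $\vec y\in Y$, \eqref{expand} and \eqref{divide} show that $G(\vec y)\in P_{2k+a}=P_{2m-1}$. Lemma~\ref{delta} therefore gives
\begin{equation}\label{formula}
\frac{q^{2m}\cN}{\#Y}=\sum_{\deg r\leq m}\ \sum_{\eta\in\Xi_r}S_r(\eta)\,\eta(\vec y_0).
\end{equation}

\section{Bounds on the exponential sums $S_r(\eta)$}\label{sums}

Let $b(r)$ be the maximum of $|S_r(\eta)|$ over all characters $\eta$ of $L/rL$, and let $1$ denote the trivial character. The group $L/rL$, its characters and the function $c_r\circ G$ all factor over the prime powers exactly dividing $r$. Hence $b(r)$ and $S_r(1)$ are multiplicative in $r$.

\begin{proposition}\label{local}
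Let $\varpi$ be a prime, $\rho=\|\varpi\|$, and $r=\varpi^j$ with $j\geq1$.
\begin{enumerate}[(i)]
\item We have $b(r)\leq\|\Delta\|^{1/2}\rho^{j(1-d/2)}$.
\item If $\varpi\nmid h$, then $b(r)\leq(1-\rho^{-1})\rho^{j(1-d/2)}$.
\item If $\varpi\mid h$, then $S_r(1)=0$.
\item If $\varpi\nmid fg$, then $b(\varpi)\leq2\rho^{(1-d)/2}$.
\end{enumerate}
\end{proposition}

We first prove two standard lemmas. Let $K_\varpi$ be the fraction field of $\cO_\varpi$, and fix a character $\psi$ of $K_\varpi$ that is trivial on $\cO_\varpi$ but not on $\varpi^{-1}\cO_\varpi$. Integrals over compact groups are taken with total mass $1$. The integrands are locally constant, so these integrals are finite averages.

\begin{lemma}\label{gauss}
For $\alpha\in\cO_\varpi^*$ and $\vec w\in K_\varpi^d$, let
\[
J=\int_{\cO_\varpi^d}\psi\Big(\frac{\alpha F(\vec y)}r+\vec w\cdot\vec y\Big)\,d\vec y.
\]
Then $J=0$ unless $r\vec w\in\cO_\varpi^d$, and in all cases $|J|^2\leq\rho^{\ord_\varpi\Delta-jd}$.
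\end{lemma}

\begin{proof}
Replacing $\vec y$ by $\vec y+r\vec z$ gives $J=\psi(r\vec w\cdot\vec z)J$ for every $\vec z\in\cO_\varpi^d$. This proves the first claim. For the second, expand $|J|^2$ and let $\vec z$ be the difference of the two variables. Then
\[
|J|^2\leq\int_{\cO_\varpi^d}\bigg|\int_{\cO_\varpi^d}\psi\Big(\frac{2\alpha\,\vec y^\intercal A\vec z}r\Big)d\vec y\bigg|\,d\vec z=\operatorname{vol}\{\vec z\in\cO_\varpi^d:A\vec z\in r\cO_\varpi^d\}.
\]
If $A$ has elementary divisors $\varpi^{\ell_1},\dots,\varpi^{\ell_d}$ over $\cO_\varpi$, this volume is $\prod_i\min(1,\rho^{\ell_i-j})\leq\rho^{\ord_\varpi\Delta-jd}$.
\end{proof}

Let $\FF=\cO_\varpi/\varpi$, let $\psi_0$ be a nontrivial character of $\FF$, and let $\chi_2$ be the quadratic character of $\FF^*$. Completing the square gives
\begin{equation}\label{square}
\sum_{x\in\FF}\psi_0(\beta x^2+cx)=\gamma\,\chi_2(\beta)\,\psi_0\Big(-\frac{c^2}{4\beta}\Big)\qquad(\beta\in\FF^*,\ c\in\FF),
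\end{equation}
where $\gamma=\sum_x\psi_0(x^2)$ has absolute value $\rho^{1/2}$.

\begin{lemma}[Weil, Sali\'e]\label{weil}
For $u\in\FF^*$, $w\in\FF$ and any integer $i$,
\[
\Big|\sum_{\alpha\in\FF^*}\chi_2(\alpha)^i\,\psi_0(u\alpha+w/\alpha)\Big|\leq2\rho^{1/2}.
\]
\end{lemma}

\begin{proof}
For even $i$ this is Weil's bound for Kloosterman sums \cite{Weil}; see also \cite[Theorem 5.45]{LN}. For odd $i$ we recall Sali\'e's evaluation. By \eqref{square},
\[
\sum_{x^2=4uw}\psi_0(x)=\frac1\rho\sum_{\beta,x\in\FF}\psi_0\big(\beta(x^2-4uw)+x\big)=\frac\gamma\rho\sum_{\beta\in\FF^*}\chi_2(\beta)\,\psi_0\Big(-\frac1{4\beta}-4uw\beta\Big).
\]
The left side has at most two terms. The substitution $\alpha=-1/(4u\beta)$ turns the last sum into $\chi_2(-u)$ times the sum in the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We work in the component $\varpi$. There $c_r(u)=\sum_{\alpha\in(\cO_\varpi/r)^*}\psi(\alpha u/r)$, and $\overline{\eta(\vec y)}=\psi(\vec c\cdot\vec y)$ on $L_\varpi$ for some $\vec c\in K_\varpi^d$. By \eqref{hv}, the index of $L_\varpi$ in $\cO_\varpi^d$ is $\#(\cO_\varpi/h)$. So for $\vec y\in\cO_\varpi^d$ the sum
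\[
\sum_{\beta\in\cO_\varpi/h}\psi(\beta G(\vec y))=\sum_{\beta\in\cO_\varpi/h}\psi\Big(\frac{\beta\,\vec v\cdot\vec y}h\Big)
\]
equals this index if $\vec y\in L_\varpi$, and vanishes otherwise. We use it to extend the average defining $S_r(\eta)$ from $L_\varpi$ to $\cO_\varpi^d$. As $\alpha+r\beta$ runs once over the units modulo $rh$, we obtain
\begin{equation}\label{unfold}
S_r(\eta)=\sum_{\alpha\in(\cO_\varpi/rh)^*}\int_{\cO_\varpi^d}\psi\Big(\frac{\alpha F(\vec y)}r+\Big(\frac{\alpha\vec v}{rh}+\vec c\Big)\cdot\vec y\Big)\,d\vec y.
\end{equation}
By Lemma~\ref{gauss}, the term of index $\alpha$ vanishes unless
\begin{equation}\label{support}
\alpha\vec v/h+r\vec c\in\cO_\varpi^d.
\end{equation}
By \eqref{hv}, this condition determines $\alpha$ modulo $h$. Hence at most $\rho^j$ terms of \eqref{unfold} are nonzero, and Lemma~\ref{gauss} gives (i).

If $\varpi\nmid h$, then $\varpi\nmid\Delta$ and \eqref{unfold} has only $(1-\rho^{-1})\rho^j$ terms. This gives (ii).

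If $\varpi\mid h$ and $\eta=1$, take $\vec c=\vec 0$. Then \eqref{support} fails for every unit $\alpha$, because $\ord_\varpi\vec v=0$. This gives (iii).

Finally, let $\varpi\nmid fg$. Then $\varpi\nmid h\Delta$, so $L_\varpi=\cO_\varpi^d$ and $F$ is non-degenerate over $\FF$. The map $\vec y\mapsto\vec x=\bxi+g\vec y$ permutes $\FF^d$, and $c_\varpi(G(\vec y))=c_\varpi(F(\vec x)-f)$ by \eqref{expand}. Choose coordinates over $\FF$ in which $F=\sum_i\mu_ix_i^2$. For suitable $u_1,\dots,u_d\in\FF$, determined by $\eta$, we get from \eqref{square}
\begin{align*}
|S_\varpi(\eta)|&=\rho^{-d}\Big|\sum_{\alpha\in\FF^*}\psi_0(-\alpha f)\prod_{i=1}^d\sum_{x\in\FF}\psi_0(\alpha\mu_ix^2+u_ix)\Big|\\
&=\rho^{-d/2}\Big|\sum_{\alpha\in\FF^*}\chi_2(\alpha)^d\,\psi_0\Big(-\alpha f-\frac1\alpha\sum_{i=1}^d\frac{u_i^2}{4\mu_i}\Big)\Big|.
\end{align*}
Since $f\neq0$ in $\FF$, Lemma~\ref{weil} gives (iv).
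\end{proof}

\section{Bounds on the number of frequencies}\label{freq}

The next proposition is our substitute for the estimates on oscillatory integrals.

\begin{proposition}\label{count}
If $\deg r\leq m$, then $\#\Xi_r-1\leq q^{da}\,\|g\|\,\|r\|\,q^{-k}$.
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{dimension}
For $j\geq0$ we have $\dim L_{j-1}\leq dj-\min(j,\deg h)$, with equality if $j\geq\deg h$.
\end{lemma}

\begin{proof}
The space $L_{j-1}$ is the kernel of the map $P_{j-1}^d\to\hO/h$ given by $\vec y\mapsto\vec v\cdot\vec y$. The source has dimension $dj$ and the target has dimension $\deg h$. So it suffices to show that the rank is at least $\min(j,\deg h)$. We may assume $\deg h>0$.

The rank does not change when we extend scalars to $\overline{\FF}_q$. The algebra $(\hO/h)\otimes_{\FF_q}\overline{\FF}_q$ has finitely many maximal ideals, and by \eqref{hv} none of them contains all the coordinates $v_i$. Since $\overline{\FF}_q$ is infinite, some $\overline{\FF}_q$-linear combination $u$ of the $v_i$ lies in none of them, and so is a unit. The image of the extended map contains $u$ times the image of $P_{j-1}\otimes\overline{\FF}_q$. By \eqref{image}, this subspace has dimension $\min(j,\deg h)$.
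\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Put $j=k+1-\deg r$. The order of $\Xi_r$ is the index of the image of $L_k$ in $L/rL$. By \eqref{divide}, the kernel of $L_k\to L/rL$ is $rL_{j-1}$. Since $k\geq\deg g\geq\deg h$, Lemma~\ref{dimension} gives $\dim L_k=d(k+1)-\deg h$. Therefore
\[
\log_q\#\Xi_r=d\deg r-\dim L_k+\dim L_{j-1}=\deg h-dj+\dim L_{j-1}.
\]
If $j\geq0$, this is at most $\max(0,\deg h-j)$ by Lemma~\ref{dimension}. If $j<0$, then $L_{j-1}=0$ and $-j\leq m-k-1\leq a$, so it is at most $\deg h-j+da$. In both cases $\#\Xi_r-1\leq q^{da+\deg h-j}$, which implies the proposition.
\end{proof}

\section{The main contribution}\label{mainterm}

Put $\theta=1$ if $d\geq5$ and $\theta=\frac12$ if $d=4$. Thus $\kappa_d=2+2/\theta$ and $\theta\leq(d-3)/2$. Define
\[
Z(\sigma)=\sum_rb(r)\|r\|^\sigma,\qquad\fS=\sum_rS_r(1).
\]
The singular series $\fS$ will be the main term in \eqref{formula}, and $Z(\sigma)$ will control all the errors.

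\begin{proposition}\label{euler}
For $0<\sigma<\theta$ and $\delta>0$ both series converge absolutely, and
\[
Z(\sigma)\ll\|fg\|^\delta,\qquad|\fS|\gg\|fg\|^{-\delta}.
\]
\end{proposition}

\begin{proof}
Write $\rho=\|\varpi\|\geq3$, and let $\nu$ be the number of primes dividing $fg$. We use two elementary facts. First, $\sum_\varpi\rho^{-\tau}$ converges for $\tau>1$, as there are at most $q^i+1$ primes of degree $i$. Second, $M^\nu\ll\|fg\|^\delta$ for any constant $M\geq1$, as only finitely many primes have $\rho^\delta<M$.

Take $\tau=(d-1)/2-\sigma>1$. Proposition~\ref{local}(i) gives $b(\varpi^j)\rho^{j\sigma}\ll\rho^{-j(\tau-1/2)}$, so every Euler factor of $Z(\sigma)$ is $O(1)$. If $\varpi\nmid fg$, we use Proposition~\ref{local}(iv) for $j=1$ and find that the factor is
\[
1+O(\rho^{-\tau}+\rho^{1-2\tau})=1+O(\rho^{-\tau}).
\]
Hence $Z(\sigma)\ll M^\nu$ for a constant $M$. This proves the first bound and the absolute convergence of both series.

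It follows that $\fS=\prod_\varpi\fS_\varpi$, where $\fS_\varpi=1+\sum_{j\geq1}S_{\varpi^j}(1)$. If $\varpi\mid h$, then $\fS_\varpi=1$ by Proposition~\ref{local}(iii). If $\varpi\nmid h$, then Proposition~\ref{local}(ii) and $d\geq4$ give
\[
|\fS_\varpi-1|\leq(1-\rho^{-1})\sum_{j\geq1}\rho^{-j}=\rho^{-1}\leq\tfrac13 .
\]
So $|\fS_\varpi|\geq\frac23$ for every prime. If $\varpi\nmid fg$, parts (ii) and (iv) also give $|\fS_\varpi-1|\leq2\rho^{-3/2}+\rho^{-2}$. The product of $|\fS_\varpi|$ over these primes is therefore $\gg1$, and $|\fS|\gg(2/3)^\nu\gg\|fg\|^{-\delta}$.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem~\ref{homog}]
Choose $\sigma<\theta$ and $\delta>0$ so that $\sigma'=\sigma-10\delta$ is positive and $2+2/\sigma'\leq\kappa_d+\varepsilon$. Separate the trivial characters in \eqref{formula} and apply Proposition~\ref{count} to the others. Since $0<\sigma\leq1$ and $m=k+O(1)$,
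\begin{equation}\label{error}
\begin{aligned}
\Big|\frac{q^{2m}\cN}{\#Y}-\fS\Big|&\leq\sum_{\deg r\leq m}(\#\Xi_r-1)\,b(r)+\sum_{\deg r>m}b(r)\\
&\ll\big(\|g\|\,q^{-k}q^{(1-\sigma)m}+q^{-\sigma m}\big)Z(\sigma)\ll\|g\|\,q^{-\sigma k}Z(\sigma).
\end{aligned}
\end{equation}
We have $\deg(fg)=2k+3\deg g+a\leq5k+a$. By Proposition~\ref{euler}, $\fS\neq0$ and $Z(\sigma)/|\fS|\ll q^{10\delta k}$. Hence
\[
\cN=q^{-2m}\,\#Y\cdot\fS\,\Big(1+O\big(q^{\deg g-\sigma'k}\big)\Big).
\]
The hypothesis on $n$ gives $2k\geq(2/\sigma')\deg g+C$, so the error term is $O(q^{-\sigma'C/2})$. For $C$ large enough its absolute value is less than $1$, and then $\cN\neq0$.
\end{proof}

We now return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{hybrid}]
Let $a$ be the least odd integer that is at least the degree of every entry of $A$, and let $n=\deg\vec x_\infty$. Then $\deg f\leq2n+a$, and $n\geq0$ once $C\geq a$.

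For $u\in\cO$ of degree at most $j$, write $u^{[j]}=s^ju(t/s)\in P_j$. The image of $u^{[j]}$ in $\hO$ is $u$ at each finite prime and $t^{-j}u$ at $\infty$. Put
\[
\tilde A=A^{[a]},\qquad\tilde\Delta=\det\tilde A=\Delta^{[da]},\qquad\tilde f=f^{[2n+a]},\qquad\tilde g=s^N\tilde\Delta^{B+2}g^{[\deg g]}.
\]
Define $\bxi\in\hO^d$ by taking $\bxi_\varpi=\vec x_\varpi$, the given local solution, at each finite prime, and $\bxi_\infty=t^{-n}\vec x_\infty$. Then $\bxi^\intercal\tilde A\bxi=\tilde f$ in every component.

We check \eqref{deep} at each prime $\varpi\mid\tilde\Delta$. If $\varpi$ is finite, then by \eqref{bounded}
\[
\ord_\varpi(\tilde A\bxi)\leq\ord_\varpi(\bxi^\intercal\tilde A\bxi)=\ord_\varpi f\leq B<\ord_\varpi\tilde g.
\]
If $\varpi=\infty$, then $\ord_\infty\bxi=0$. Multiplying $\tilde A\bxi$ by the adjugate of $\tilde A$ gives $\tilde\Delta\bxi$, so $\ord_\infty(\tilde A\bxi)\leq\ord_\infty\tilde\Delta<\ord_\infty\tilde g$.

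Now $2n\geq\deg f-a$ and $\deg\tilde g=\deg g+N+(B+2)da$. If $C$ is large enough in terms of $q,F,\varepsilon,B$, then Theorem~\ref{homog} applies to $\tilde A,\tilde f,\tilde g,\bxi$. It gives $\tilde{\vec x}\in P_n^d$ with $\tilde{\vec x}^\intercal\tilde A\tilde{\vec x}=\tilde f$ and $\tilde{\vec x}\equiv\bxi\bmod\tilde g$. Put $\vec x=\tilde{\vec x}(t,1)\in\cO^d$, so that $F(\vec x)=f$. At the finite primes the congruence gives $\vec x\equiv\bl\bmod g$. At $\infty$ it gives $|t^{-n}\vec x-t^{-n}\vec x_\infty|\leq q^{-N}$, that is, $|\vec x-\vec x_\infty|\leq q^{-N}|\vec x_\infty|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{strong} and~\ref{mainthm}]
For Theorem~\ref{strong}, apply Theorem~\ref{hybrid} with any $\vec x_\infty\in X_f(\Ki)$ and $N=0$. For Theorem~\ref{mainthm}, apply it with $\vec x_\infty\in\Omega\cap X_f(\Ki)$ and $N=\omega$, absorbing $(\kappa_d+\varepsilon)\omega$ into the constant. The solution lies in $\Omega$ by property (2) of Definition~\ref{cone}.
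\end{proof}

\begin{remark}\label{noeps}
Suppose $d\geq7$. By Proposition~\ref{local}(i), every Euler factor of $Z(1)$, and every $\fS_\varpi$, is $1+O(\|\varpi\|^{-3/2})$. Since $|\fS_\varpi|\geq\frac23$, we get $Z(1)\ll1\ll|\fS|$. Taking $\sigma=1$ in \eqref{error} gives the relative error $O(q^{\deg g-k})$. Hence Theorem~\ref{homog} holds with $\varepsilon=0$, and so do Theorems~\ref{strong}, \ref{mainthm} and~\ref{hybrid}.
\end{remark}

\end{document}
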